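\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Bb}{\mathbb{B}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Dd}{\mathbb{D}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Xx}{\mathbb{X}}
\newcommand{\Yy}{\mathbb{Y}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\tup}[1]{\mathbf{#1}}
\renewcommand{\phi}{\varphi}

\title{Homomorphism Preservation on Quasi-Wide Classes by Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Dawar stated that, on any quasi-wide class of finite structures
  closed under substructures and disjoint unions, a first-order formula
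  preserved by homomorphisms is equivalent to an existential-positive
  one.  That statement is false, as Dawar and Eleftheriadis have shown.
  They corrected it by requiring that the class contain the free
  amalgam of any number of copies of a structure over a bottleneck.  We
  give a short proof of the corrected theorem which needs only two
  copies.  It rests on a pigeonhole argument and two
  Ehrenfeucht--Fra\"iss\'e games, and uses neither Gaifman's theorem nor
  a change of vocabulary.  We also include a small counterexample to
  the original statement.
\end{abstract}

\section{Introduction}\label{sec:intro}

The homomorphism preservation theorem of classical model theory
identifies the first-order formulas preserved by homomorphisms with the
existential-positive ones, up to equivalence.  Rossman~\cite{Ros08}
proved that it remains true for finite structures.  Passing to a smaller
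class of structures weakens both the hypothesis and the conclusion, so
each such class raises the question anew.  Atserias, Dawar and
Kolaitis~\cite{ADK06} studied it for sparse classes, and
Dawar~\cite{Daw10} extended their approach to \emph{quasi-wide} classes.
In these, every large structure has a small set of elements, a
\emph{bottleneck}, whose removal leaves many elements far apart from one
another.

The main theorem of~\cite{Daw10}, Theorem~9 there, asserts homomorphism
preservation for every quasi-wide class closed under substructures and
disjoint unions.  \emph{It cannot be proved as stated, because it is
false.}  Dawar and Eleftheriadis~\cite{DE24} gave a counterexample and
located the error: the argument glues copies of a structure along the
bottleneck, and closure under disjoint unions does not keep the result
in the class.  They showed that the theorem holds for classes which are
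closed under induced substructures and contain these amalgams, for any
number of copies.  A similar condition had been used for extension
preservation in~\cite{ADG08}.  It is this corrected theorem that we
prove, in full and under a formally weaker hypothesis.

The proof in~\cite{DE24}, like those before it, follows Ajtai and
Gurevich~\cite{AG94}.  The formula is translated into a larger vocabulary
in which the bottleneck is isolated.  The translation is put in Gaifman
normal form, with a radius that must not depend on the new vocabulary.
Two amalgams, of as many copies as the normal form demands, are then
compared by a case analysis on the witnesses of each basic local
sentence.  For classes of bounded degree, Harwath, Heimberg and
Schweikardt~\cite{HHS15} adapted the argument to use a Hanf-type theorem
in place of Gaifman's.

Our proof deletes two elements rather than one.  Let $\Aa$ be a large
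model of a formula of quantifier rank $q$, and let $S$ be a bottleneck.
By the pigeonhole principle there are elements $c$ and $d$, far apart
once $S$ is removed, such that $\Aa-c$ and $\Aa-d$ satisfy the same
formulas of rank $q$ with parameters in $S$.  Write $\oplus_S$ for gluing
along $S$, arrows for homomorphisms, and $\equiv_q$ for agreement on
formulas of rank at most $q$.  Then
\[
  \Aa \;\to\; \Aa\oplus_S(\Aa-c-d)
  \;\equiv_q\; (\Aa-c)\oplus_S(\Aa-d)
  \;\equiv_q\; (\Aa-c)\oplus_S(\Aa-c)
  \;\to\; \Aa-c .
\]
So $\Aa-c$ is a smaller model.  Section~\ref{sec:doubling} proves the two
equivalences directly, for any relational vocabulary and with free
variables allowed.  The only outside results it uses are two textbook
facts about $\equiv_q$, recalled in Section~\ref{sec:prelim}.

The plan of reaching a smaller model by a homomorphism, an equivalence
and another homomorphism is that of Ajtai and Gurevich.  The first
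equivalence above is a case of Hanf locality~\cite{Han65,FSV95}, and we
prove it by a variant of the familiar halving strategy.  The second is a
standard composition argument in the style of Feferman and
Vaught~\cite{FV59}.  What we have not found in earlier work is the chain
itself, with its two copies and two deleted elements.

So that the need for a correction can be checked here,
Section~\ref{sec:counterexample} gives a counterexample to the original
statement.  It also refutes the preservation theorems deduced
in~\cite{Daw10} for classes of bounded expansion and classes that
locally exclude minors.  The combinatorial result of~\cite{Daw10}, that
these classes are quasi-wide, is not affected by the error and is not
used below.

\section{Preliminaries}\label{sec:prelim}

\subsection{Relational Structures}

We fix a finite relational vocabulary $\sigma$.  Structures are finite,
and classes of structures are closed under isomorphism.  The universe of
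$\Aa$ is written $A$.  A \emph{substructure} is obtained by deleting
elements and tuples.  It is \emph{induced} if it keeps every tuple whose
entries it keeps.  We write $\Aa-c$ for the substructure induced by
$A\setminus\{c\}$.  A class is \emph{hereditary} if it is closed under
induced substructures.  A \emph{homomorphism} $\Aa\to\Bb$ is a map that
sends $R^\Aa$ into $R^\Bb$ for each $R\in\sigma$.

In the \emph{Gaifman graph} $\GGG(\Aa)$, two distinct elements are
adjacent when some tuple of some relation contains both.  We write
$\GGG(\Aa)-S$ for this graph with the vertices in $S$ deleted.  Thus two
elements outside $S$ that share a tuple remain adjacent, even if the
tuple meets $S$.  In a graph, $N_r(c)$ is the set of vertices within
distance $r$ of $c$.  A set of vertices is \emph{$r$-scattered} if the
sets $N_r(c)$ of its members are pairwise disjoint.

Let $S\subseteq A$.  Take two copies $a^0$ and $a^1$ of each $a\in A$,
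with $a^0=a^1=a$ for $a\in S$ and no other identifications.  For induced
substructures $\Bb$ and $\Cc$ of $\Aa$ that contain $S$, the \emph{free
amalgam} $\Bb\oplus_S\Cc$ has universe
$\{b^0\mid b\in B\}\cup\{c^1\mid c\in C\}$ and relations
\[
  R^{\Bb\oplus_S\Cc}
  =\{\tup{u}^0\mid \tup{u}\in R^\Bb\}\cup\{\tup{u}^1\mid \tup{u}\in R^\Cc\},
\]
where superscripts apply to each entry.  We call $\Aa\oplus_S\Aa$ the
\emph{double} of $\Aa$ over $S$.  Each $\Bb\oplus_S\Cc$ is an induced
substructure of the double.  The map $b\mapsto b^0$ is a homomorphism
$\Bb\to\Bb\oplus_S\Cc$, and erasing superscripts is a homomorphism
$\Bb\oplus_S\Bb\to\Bb$.

\subsection{Logic}

For tuples $\tup{a}$ and $\tup{b}$ of equal length,
$(\Aa,\tup{a})\equiv_q(\Bb,\tup{b})$ means that they satisfy the same
first-order formulas of quantifier rank at most $q$.  We use the
following facts (see~\cite[Chapter~2]{EF99}).
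\begin{itemize}
\item For fixed $q$ and a fixed length of tuple, $\equiv_q$ has finitely
  many classes.
\item $(\Aa,\tup{a})\equiv_q(\Bb,\tup{b})$ holds exactly when Duplicator
  has a winning strategy in the $q$-round Ehrenfeucht--Fra\"iss\'e game.
  In each round Spoiler picks an element of one structure and Duplicator
  picks an element of the other.  Duplicator wins if the pairs picked,
  together with $\tup{a}\mapsto\tup{b}$, form a partial isomorphism.
\end{itemize}

A formula is \emph{existential-positive} if it is built from atomic
formulas by conjunction, disjunction and existential quantification.  As
usual we admit the empty conjunction and the empty disjunction.  The
\emph{canonical query}~\cite{CM77} of $(\Bb,b_1,\ldots,b_\ell)$ is the
existential-positive formula
\[
  \exists (y_b)_{b\in B}\ \Big(\bigwedge_{i=1}^{\ell} x_i=y_{b_i}\ \land
  \bigwedge_{R\in\sigma}\ \bigwedge_{(u_1,\ldots,u_j)\in R^\Bb}
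  R(y_{u_1},\ldots,y_{u_j})\Big).
\]
It holds of $\tup{a}$ in $\Aa$ exactly when some homomorphism
$\Bb\to\Aa$ sends $\tup{b}$ to $\tup{a}$.

\subsection{Homomorphism Preservation Theorems}

A formula $\phi$ is \emph{preserved under homomorphisms on $\CCC$} if
$\Aa\models\phi[\tup{a}]$ implies $\Bb\models\phi[h(\tup{a})]$ for every
homomorphism $h:\Aa\to\Bb$ between members of $\CCC$.  If every such
formula is equivalent on $\CCC$ to an existential-positive formula, then
$\CCC$ has the \emph{homomorphism preservation property}.

\begin{definition}\label{def:quasi-wide}
  Let $f:\nats\to\nats$.  A class $\CCC$ is \emph{quasi-wide with margin
  $f$} if, for all $r$ and $m$, there is an $N$ such that each
  $\Aa\in\CCC$ with $|A|\geq N$ has a set $S\subseteq A$ for which
  \begin{enumerate}
  \item $|S|\leq f(r)$, and
  \item $\GGG(\Aa)-S$ has an $r$-scattered set of size $m$.
  \end{enumerate}
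  It is \emph{quasi-wide with doubling} if, for some $f$, this holds
  with the further requirement that
  \begin{enumerate}
  \item[3.] $\Aa\oplus_S\Aa\in\CCC$.
  \end{enumerate}
\end{definition}

Conditions 1 and 2 are the definition in~\cite{Daw10}.  The corrected
theorem~\cite[Theorem~4.2]{DE24} gives the homomorphism preservation
property for hereditary classes in which $S$ can be chosen so that the
amalgam of $n$ copies of $\Aa$ over $S$ lies in $\CCC$ for every $n$.
Condition 3 is the case $n=2$, so that theorem is contained in
Theorem~\ref{thm:main} below.

\section{Quasi-Wide Classes with Doubling}\label{sec:doubling}

We begin with the two equivalences in the chain.  The first says that a
formula cannot tell whether two distant elements have been deleted from
the same half of a double or from opposite halves.

\begin{lemma}\label{lem:swap}
  Let $S\subseteq A$, let $c,d\in A\setminus S$, and let $\tup{a}$ be a
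  tuple from $A$.  Suppose that the set $N_{2^q}(c)$, taken in
  $\GGG(\Aa)-S$, contains neither $d$ nor any entry of $\tup{a}$.  Then
  \[
    \big(\Aa\oplus_S(\Aa-c-d),\ \tup{a}^0\big)\ \equiv_q\
    \big((\Aa-c)\oplus_S(\Aa-d),\ \tup{a}^0\big).
  \]
\end{lemma}
\begin{proof}
  Let $\Dd=\Aa\oplus_S\Aa$.  The two structures are $\Xx=\Dd-c^1-d^1$ and
  $\Yy=\Dd-c^0-d^1$.  For $t=0,1,\ldots,2^q$, let $\pi_t$ be the
  involution of $D$ that swaps $b^0$ with $b^1$ for each $b\in N_t(c)$
  and fixes all other elements.  It swaps $c^0$ with $c^1$ and fixes
  $d^1$, so it maps $X$ onto $Y$ and $Y$ onto $X$.  It also fixes
  $\tup{a}^0$.  We claim that
  \begin{equation}\label{eq:one}
    \text{if $\tup{v}\in R^\Dd$, then $\pi_t(\tup{v})\in R^\Dd$ for all
    but at most one $t$.}
  \end{equation}
  Indeed, $\tup{v}=\tup{u}^i$ for some $\tup{u}\in R^\Aa$ and
  $i\in\{0,1\}$.  The entries of $\tup{u}$ outside $S$ form a clique in
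  $\GGG(\Aa)-S$, so their distances from $c$ are all infinite or differ
  by at most one.  Hence, for all but at most one $t$, the set $N_t(c)$
  contains all of these entries or none of them.  In those cases
  $\pi_t(\tup{v})$ is $\tup{u}^{1-i}$ or $\tup{u}^{i}$, and both are in
  $R^\Dd$.

  In the game on $(\Xx,\tup{a}^0)$ and $(\Yy,\tup{a}^0)$, call $t$
  \emph{live} if $\pi_t$ sends each element picked so far to its partner
  in the other structure.  Initially all $2^q+1$ values are live.  When
  Spoiler picks $x$, in either structure, $\pi_t(x)$ takes at most two
  values as $t$ varies.  Duplicator replies with a value taken by at
  least half of the live $t$.  After $q$ rounds, at least two values of
  $t$ are therefore still live.

  The final position is thus a restriction of $\pi_t$ for two different
  $t$.  So it is injective, and it preserves every relation
  by~\eqref{eq:one}.  As the $\pi_t$ are involutions, the same holds of
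  its inverse.  It is therefore a partial isomorphism, and Duplicator
  wins.
\end{proof}

The second equivalence allows us to replace one half of an amalgam.

\begin{lemma}\label{lem:compose}
  Let $\Bb$, $\Cc$ and $\Cc'$ be induced substructures of $\Aa$
  containing $S$, let $\tup{s}$ enumerate $S$, and let $\tup{a}$ be a
  tuple from $B$.  If $(\Cc,\tup{s})\equiv_q(\Cc',\tup{s})$, then
  $(\Bb\oplus_S\Cc,\tup{a}^0)\equiv_q(\Bb\oplus_S\Cc',\tup{a}^0)$.
\end{lemma}
\begin{proof}
  Duplicator copies any move in the first half, which includes $S$.  She
  answers all other moves by her winning strategy for $(\Cc,\tup{s})$
  and $(\Cc',\tup{s})$.  This strategy answers elements outside $S$ with
  elements outside $S$, since $\tup{s}$ is named.  The final position is
  contained in the union of two maps: the identity on the first half,
  and a partial isomorphism between the second halves that fixes $S$
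  pointwise.  Every tuple of every relation lies within one half, so
  this union is a partial isomorphism.
\end{proof}

Together, the two lemmas let us shrink any model that has a large
scattered set.

\begin{lemma}\label{lem:shrink}
  For all $q,k,\ell\in\nats$ there is an $m$ with the following
  property.  Let $\phi(x_1,\ldots,x_\ell)$ have quantifier rank at most
  $q$ and be preserved under homomorphisms on a hereditary class $\CCC$.
  Suppose that $\Aa\models\phi[\tup{a}]$, and that $S\subseteq A$ is a set
  of at most $k$ elements such that $\Aa\oplus_S\Aa\in\CCC$ and
  $\GGG(\Aa)-S$ has a $2^q$-scattered set of size $m$.  Then
  $\Aa-c\models\phi[\tup{a}]$ for some $c\in A$ not occurring in
  $\tup{a}$.
\end{lemma}
\begin{proof}
  Let $p$ be the number of $\equiv_q$-classes of structures with a tuple
  of length at most $k$, and put $m=p+\ell+1$.  Let $\tup{s}$ enumerate
  $S$.  The $2^q$-neighbourhoods of the $m$ scattered elements are
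  disjoint, so at least $p+1$ of them contain no entry of $\tup{a}$.
  Among the centres of these there are distinct $c$ and $d$ with
  $(\Aa-c,\tup{s})\equiv_q(\Aa-d,\tup{s})$.  Now
  \begin{align*}
    (\Aa,\tup{a})
    &\ \to\ \big(\Aa\oplus_S(\Aa-c-d),\ \tup{a}^0\big)
      &&\text{by $b\mapsto b^0$,}\\
    &\ \equiv_q\ \big((\Aa-c)\oplus_S(\Aa-d),\ \tup{a}^0\big)
      &&\text{by Lemma~\ref{lem:swap},}\\
    &\ \equiv_q\ \big((\Aa-c)\oplus_S(\Aa-c),\ \tup{a}^0\big)
      &&\text{by Lemma~\ref{lem:compose},}\\
    &\ \to\ (\Aa-c,\tup{a})
      &&\text{by erasing superscripts.}
  \end{align*}
  Each of these five structures is isomorphic to an induced substructure
  of $\Aa\oplus_S\Aa$, and so belongs to $\CCC$.  Every step therefore
  preserves the truth of $\phi$.
\end{proof}

When $\CCC$ is the class of all finite structures, this gives the
strengthened Ajtai--Gurevich lemma of~\cite[Lemma~8]{Daw10}, with radius
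$2^q$ in place of $2\cdot 7^q$.  The radius does not depend on $k$, which
is what quasi-wideness requires.

\begin{theorem}\label{thm:main}
  Every hereditary class that is quasi-wide with doubling has the
  homomorphism preservation property.
\end{theorem}
\begin{proof}
  Let $\CCC$ be such a class, with margin $f$, and let
  $\phi(x_1,\ldots,x_\ell)$ be a formula of quantifier rank $q$ that is
  preserved under homomorphisms on $\CCC$.  Put $r=2^q$ and $k=f(r)$.
  Take $m$ from Lemma~\ref{lem:shrink}, and then $N$ from
  Definition~\ref{def:quasi-wide}.  Up to isomorphism there are finitely
  many pairs $(\Bb,\tup{b})$ with $\Bb\in\CCC$, $|B|<N$ and
  $\Bb\models\phi[\tup{b}]$.  Let $\psi$ be the disjunction of their
  canonical queries.

  By preservation, $\psi$ implies $\phi$ on $\CCC$.  Conversely, suppose
  that $\Aa\in\CCC$ and $\Aa\models\phi[\tup{a}]$.  Let $\Bb$ be a
  smallest induced substructure of $\Aa$ that contains $\tup{a}$ and
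  satisfies $\phi[\tup{a}]$.  Then $\Bb\in\CCC$.  If $|B|\geq N$,
  Definition~\ref{def:quasi-wide} would supply a set $S$ to which
  Lemma~\ref{lem:shrink} applies, and $\Bb$ would not be smallest.  So
  $|B|<N$, and the inclusion of $\Bb$ in $\Aa$ shows that
  $\Aa\models\psi[\tup{a}]$.
\end{proof}

The double over the empty set is a disjoint union.  So the statement
in~\cite{Daw10} does hold, with its original closure conditions, for
classes of margin $0$.  These include the classes of bounded degree.

\section{Failure of Preservation}\label{sec:counterexample}

We now show that the original statement already fails for the constant
margin $1$.  This was first shown in~\cite{DE24}, using odd wheels.  The
example below is a labelled variant of theirs, and also borrows the
marked successor relation of~\cite[Section~5]{Daw10}.

The vocabulary has binary relations $E,T$ and unary relations $P,Q$.  For
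$n\geq 1$, the \emph{fan} $\Ff_n$ has universe $\{0,1,\ldots,n\}$ and
\[
  E=\{(0,i)\mid 1\leq i\leq n\},\quad
  T=\{(i,i+1)\mid 1\leq i<n\},\quad P=\{1\},\quad Q=\{n\}.
\]
Let $\FFF$ consist of the disjoint unions of substructures of fans.  It
is closed under substructures and disjoint unions.  Let $\phi$ be the
sentence
\[
  \exists x\,\Big(\exists y\,\big(E(x,y)\land P(y)\big)\ \land\
  \forall y\,\Big(E(x,y)\to
  \big(Q(y)\lor\exists z\,(E(x,z)\land T(y,z))\big)\Big)\Big).
\]

\begin{lemma}\label{lem:fans}
  Let $\Aa$ be the disjoint union of structures
  $\Bb_j\subseteq\Ff_{n_j}$.  The following are equivalent:
  \begin{enumerate}
  \item $\Aa\models\phi$;
  \item $\Bb_j=\Ff_{n_j}$ for some $j$;
  \item some fan has a homomorphism to $\Aa$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Clearly (2) implies (1) and (3).

  Assume (1).  The witness for $x$ is the element $0$ of some $\Bb_j$,
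  and $E(0,1)$ and $P(1)$ hold in $\Bb_j$.  If $E(0,i)$ holds there with
  $i<n_j$, then $Q(i)$ fails, so $T(i,i+1)$ and $E(0,i+1)$ hold.  We
  thus reach $n_j$, which has no $T$-successor, so $Q(n_j)$ holds.  This
  gives (2).

  Assume that $h:\Ff_n\to\Aa$ is a homomorphism.  Fans are connected, so
  the image lies in one $\Bb_j$.  The relation $P$ forces $h(1)=1$, and
  $T$ then forces $h(i)=i$ for $1\leq i\leq n$.  Finally $Q$ forces
  $n=n_j$ and $E$ forces $h(0)=0$.  So $\Bb_j$ contains all of
  $\Ff_{n_j}$, which is (2).
\end{proof}

\begin{theorem}\label{thm:failure}
  The class $\FFF$ is quasi-wide with margin $1$ and does not have the
  homomorphism preservation property.
\end{theorem}
\begin{proof}
  Let $\Aa\in\FFF$ have at least $m((2r+1)m+1)$ elements.  If it has $m$
  non-empty summands, one element from each forms an $r$-scattered set.
  Otherwise some summand has at least $(2r+1)m$ elements other than $0$.
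  Delete its element $0$, if present, and take every $(2r+1)$-th
  remaining element in increasing order.  This gives an $r$-scattered
  set of size at least $m$.

  By condition (3) of Lemma~\ref{lem:fans}, $\phi$ is preserved under
  homomorphisms on $\FFF$.  Suppose it is equivalent on $\FFF$ to an
  existential-positive sentence with $n\geq1$ quantifiers.  This sentence
  holds in $\Ff_n$, and hence in a substructure induced by at most $n$
  witnesses.  That substructure is in $\FFF$ and is not all of $\Ff_n$,
  so by condition (2) it does not satisfy $\phi$.  This is a
  contradiction.
\end{proof}

The Gaifman graphs of structures in $\FFF$ are outerplanar.  They
therefore exclude a minor, so $\FFF$ has bounded expansion and locally
excludes minors.  What $\FFF$ lacks is doubling.  For instance, the
double of $\Ff_n$ over $\{0\}$ is connected and has two elements in $P$,
so it is not in $\FFF$.

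\section{Conclusions}\label{sec:conclusion}

Closure under disjoint unions gives homomorphism preservation on
hereditary quasi-wide classes of margin $0$, but not on those of margin
$1$.  For every margin, it is enough that a large structure can be
doubled over one of its bottlenecks.  The whole argument takes place
among the induced substructures of that one double, and it uses locality
only to move a deleted element from one half to the other.  Its last
step folds the two halves together, which is a homomorphism but not an
embedding.  It therefore does not settle the question, raised
in~\cite{DE24}, of extension preservation on such classes.

\begin{thebibliography}{99}

\bibitem{AG94}
M.~Ajtai and Y.~Gurevich.
Datalog vs first-order logic.
\emph{Journal of Computer and System Sciences}, 49:562--588, 1994.

\bibitem{ADG08}
A.~Atserias, A.~Dawar and M.~Grohe.
Preservation under extensions on well-behaved finite structures.
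\emph{SIAM Journal on Computing}, 38:1364--1381, 2008.

\bibitem{ADK06}
A.~Atserias, A.~Dawar and Ph.~G. Kolaitis.
On preservation under homomorphisms and unions of conjunctive queries.
\emph{Journal of the ACM}, 53:208--237, 2006.

\bibitem{CM77}
A.~K. Chandra and P.~M. Merlin.
Optimal implementation of conjunctive queries in relational data bases.
In \emph{Proc.\ 9th ACM Symposium on Theory of Computing}, pages 77--90, 1977.

\bibitem{Daw10}
A.~Dawar.
Homomorphism preservation on quasi-wide classes.
\emph{Journal of Computer and System Sciences}, 76:324--332, 2010.
arXiv:0811.4497.

\bibitem{DE24}
A.~Dawar and I.~Eleftheriadis.
Preservation theorems on sparse classes revisited.
In \emph{Proc.\ MFCS 2024}, LIPIcs 306, article 47, 2024.
Numbering follows arXiv:2405.10887.

\bibitem{EF99}
H.-D. Ebbinghaus and J.~Flum.
\emph{Finite Model Theory}.
Springer, second edition, 1999.

\bibitem{FSV95}
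R.~Fagin, L.~J. Stockmeyer and M.~Y. Vardi.
On monadic NP vs.\ monadic co-NP.
\emph{Information and Computation}, 120:78--92, 1995.

\bibitem{FV59}
S.~Feferman and R.~L. Vaught.
The first order properties of products of algebraic systems.
\emph{Fundamenta Mathematicae}, 47:57--103, 1959.

\bibitem{Han65}
W.~Hanf.
Model-theoretic methods in the study of elementary logic.
In \emph{The Theory of Models}, pages 132--145. North-Holland, 1965.

\bibitem{HHS15}
F.~Harwath, L.~Heimberg and N.~Schweikardt.
Preservation and decomposition theorems for bounded degree structures.
\emph{Logical Methods in Computer Science}, 11(4:17), 2015.

\bibitem{Ros08}
B.~Rossman.
Homomorphism preservation theorems.
\emph{Journal of the ACM}, 55(3), article 15, 2008.

\end{thebibliography}

\end{document}
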